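\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ms}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remarks}{Remarks}[section]

\begin{document}
\title[Equivariant $Q$-curvature problem]{Equivariant $Q$-curvature problem and Hebey--Vaugon inequality of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We look for conformal metrics which minimize the total $Q$-curvature among those invariant under a group of isometries. For the Paneitz operator, we prove the strict inequality of Hebey--Vaugon type for every group, every dimension $n\geq5$ and every conformal class of nonnegative Yamabe constant, apart from the necessary exception of the sphere with a fixed point. This solves the equivariant problem when the conformal Laplacian and the Paneitz operator are positive. For the GJMS operator of any order $2k$, we prove the inequality, with no positivity assumption, when the Weyl tensor vanishes to order at most $(n-2k-4)/2$ on a minimal orbit.
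\end{abstract}

\maketitle

\section{Introduction}
Let $(M,g)$ be a closed connected Riemannian $n$-manifold and $k$ an integer with $1\le k<n/2$. We write $I(M,g)$ and $C(M,g)$ for the groups of isometries and of conformal transformations, and we fix a subgroup $G$ of $I(M,g)$. Laplacians are nonnegative. Put
$$a=\frac{n-2k}{2},\qquad N=\frac{2n}{n-2k}.$$
The GJMS operator $P_g=\Delta_g^k+\cdots$ (see \cite{GJMS,GZ}) is natural and self-adjoint, and
$$P_{u^{2/a}g}(v)=u^{1-N}P_g(uv)\qquad\text{for } u>0.$$
The $Q$-curvature of order $2k$ is $Q_g=a^{-1}P_g1$. For $k=1$, $P_g$ is the conformal Laplacian $L_g$. For $k=2$, it is the Paneitz operator. Let $[g]^G$ be the set of $G$-invariant metrics conformal to $g$.

\medskip
\paragraph{\textsc{Equivariant $Q$-curvature problem}}\emph{Is the infimum over $[g]^G$ of
$$J(g')=\frac{a\int_MQ_{g'}\di v_{g'}}{\mathrm{vol}(M,g')^{2/N}}$$
attained?}

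\medskip
A minimizer has constant $Q$-curvature. For $k=1$, this is the problem of E.~Hebey and M.~Vaugon \cite{HV}. It contains A.~Lichnerowicz's question of finding a conformal metric of constant scalar curvature whose isometry group is $C(M,g)$.

Let $(S_n,g_0)$ be the unit sphere and $\omega_n$ its volume. Set
$$\lambda=P_{g_0}1=\frac{\Gamma(n/2+k)}{\Gamma(n/2-k)},\qquad \Lambda=J(g_0)=\lambda\,\omega_n^{2k/n}.$$
The number $\Lambda$ is the minimum of $J$ on $[g_0]$ (see \cite{Bec}). Let $m\in\mathbb N\cup\{+\infty\}$ be the least cardinality of an orbit of $G$. A finite orbit with $m$ points is called \emph{minimal}. A minimizing sequence may concentrate on such an orbit, and the following inequality prevents it.

\medskip
\paragraph{\textsc{Hebey--Vaugon inequality of order $2k$}}
\begin{equation}\label{HV}
\inf_{g'\in[g]^G}J(g')<m^{2k/n}\Lambda .
\end{equation}

For $p\in M$, we denote by $\omega(p)\in\mathbb N\cup\{+\infty\}$ the order of vanishing at $p$ of the Weyl tensor $W_g$. It is a conformal invariant.

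\begin{remarks}\label{rem}
\begin{enumerate}
\item If $m=+\infty$, \eqref{HV} is trivial.
\item If $(M,g)$ is conformal to $(S_n,g_0)$ and $G$ has a fixed point, \eqref{HV} is false. We call this the \emph{exceptional case}.
\item Without symmetry, a test function can be centered anywhere, so either $\omega=0$ at the center or $W_g\equiv0$. With symmetry, the center has to lie on a minimal orbit, and every value of $\omega$ must be considered.
\end{enumerate}
\end{remarks}

For $k=1$, \eqref{HV} was conjectured in \cite{HV}. It was proved there for $\omega\le2$ and, given the positive mass theorem, for $\omega>(n-6)/2$. F.~Madani treated $\omega\le15$ in \cite{Mad1} and the other values in \cite{Mad2}. For $k\ge2$, the general results concern the trivial group.

\begin{theorem}[\cite{ER,GM,HY2} for $k=2$, \cite{MV} for all $k$]\label{known}
Let $G=\{\mathrm{id}\}$, and let $P_g$ be positive definite with positive Green function. Then \eqref{HV} holds and the infimum is attained in each of these cases:
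\begin{enumerate}
\item $n\ge2k+4$ and $W_g\not\equiv0$;
\item $k=2$, the Yamabe constant is positive and $(M,g)$ is not conformal to the sphere;
\item $n\le 2k+3$ or $W_g\equiv0$, and the mass of $P_g$ is positive at some point.
\end{enumerate}
\end{theorem}

F.~Robert \cite{Rob} studied invariant solutions of fourth order equations. For the Paneitz operator, L.~Gong, S.~Lee and J.~Wei \cite{GLW} constructed test functions of the type of S.~Brendle \cite{Bre} in order to prove the convergence of a flow. L.~Gong, S.~Kim and J.~Wei \cite{GKW} used the ambient metric to study compactness at all orders. These two works are the closest to our Sections \ref{sec2} and \ref{sec3}, but we do not use their results. To our knowledge, the equivariant problem has not been solved for any $k\ge2$. We extend the three items of Theorem \ref{known} to every group.

\medskip
\paragraph{\textbf{Main theorem}}\emph{Let $2\le k<n/2$. Inequality \eqref{HV} holds in each of these cases:
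\begin{enumerate}
\item Some point $p$ of a minimal orbit satisfies $\omega(p)\le(n-2k-4)/2$.
\item $k=2$, the Yamabe constant of $(M,g)$ is nonnegative, and we are not in the exceptional case.
\item $P_g$ is positive definite with positive Green function, and some point $p$ of a minimal orbit satisfies $\omega(p)>(n-2k-4)/2$ and has mass $A(p)>0$. If $m\ge2$, $A(p)\ge0$ is enough.
\end{enumerate}
If \eqref{HV} holds and $P_g$ is positive definite with positive Green function, then the infimum is attained by a smooth metric.}

\medskip
The mass is defined by \eqref{mass}. Item 2 uses no positive mass theorem and puts no condition on $W_g$. For $k\ge3$ and large $\omega$, our result is conditional on the sign of the mass, as is Theorem \ref{known}.

\begin{corollary}\label{cor}
Let $k=2$ and $n\ge5$. Suppose that the conformal Laplacian and the Paneitz operator are positive definite. Then the equivariant $Q$-curvature problem has a solution for every $G$. If $(M,g)$ is not conformal to the sphere, there is a conformal metric $\tilde g$ with constant $Q$-curvature, positive scalar curvature and $I(M,\tilde g)=C(M,g)$.
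\end{corollary}

We now describe the test functions. For $u\in H^k(M)\setminus\{0\}$, let
$$I_g(u)=\|u\|_N^{-2}\int_MuP_gu\di v_g .$$
Then $J(u^{2/a}g)=I_g(u)$ for smooth $u>0$. Let $p$ lie on a minimal orbit, and write $\omega=\omega(p)$. By \cite{HV} (see also \cite[Section 1 and Lemma 2.1]{Mad1}), $g$ can be replaced by a metric of $[g]^G$ which, in its geodesic normal coordinates $x$ at $p$, satisfies $\det g=1+O(r^{2n})$ and $g_{ij}=\delta_{ij}+O(r^{\min(\omega+2,n)})$, where $r=|x|$. We make this choice once and for all. Writing the matrix of $g$ as $e^h$, we have
\begin{equation}\label{gauge}
h(x)x=0,\qquad \tr h=O(r^{2n}),\qquad h=O(r^{\min(\omega+2,n)}).
\end{equation}
The stabilizer $G_p$ acts on these coordinates by orthogonal maps which preserve $h$.

Fix a small $\delta>0$ such that the balls of radius $2\delta$ around the orbit are disjoint. Let $0\le\chi\le1$ be a radial cut-off function, equal to $1$ on $B(\delta)$ and supported in $B(2\delta)$. For item 1, we take
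\begin{equation}\label{test}
\varphi_\e=\chi\,U_\e\exp\bigl(a\,\e^{\omega+2}f(x/\e)\bigr),\qquad U_\e=\Bigl(\frac{2\e}{\e^2+r^2}\Bigr)^{a}.
\end{equation}
As in \cite{Mad1}, the correction $f$ is built from the spherical harmonics in the leading part of the scalar curvature. We use the exact correction of M.~Khuri, F.~Marques and R.~Schoen \cite{KMS}. It is $G_p$-invariant and, although it comes from the second order problem, it works for every $k$. The reason is the sign computed in Section \ref{sec2}. For items 2 and 3, we attach a singular function to $U_\e$, following R.~Schoen \cite{Sch}.

\section{Computation of the second variation of $\int_{S_n}Q_g\,dv$}\label{sec2}

In this section, $J$ is considered on all the metrics of $S_n$. Its gradient at $g_0$ is an $O(n+1)$-invariant symmetric tensor, hence a multiple of $g_0$, and it vanishes by scale invariance. So there is a quadratic form $\Hs$ such that
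$$J(g_t)=\Lambda+t^2\Hs(\eta)+o(t^2)$$
for every smooth path $g_t$ issued from $g_0$ with velocity $\eta$.

We use the following description of $P_g1$, due to C.~Fefferman and C.~R.~Graham \cite{FG} and to C.~R.~Graham and M.~Zworski \cite[Section 4]{GZ}. Since $2k<n$, there is a unique $g_x=g+x^2g_{(1)}+\dots+x^{2k}g_{(k)}$ such that $g_+=x^{-2}(\mathrm dx^2+g_x)$ satisfies
$$|\mathrm{Ric}(g_+)+ng_+|_{g_+}=O(x^{2k+2}).$$
The $g_{(j)}$ are determined recursively. There are also unique functions $u_1,\dots,u_{k-1}$ such that
$$\bigl(\Delta_{g_+}-a(n-a)\bigr)\bigl(x^a(1+x^2u_1+\dots+x^{2k-2}u_{k-1})\bigr)=O(x^{a+2k}).$$
The coefficient of $x^{a+2k}$ on the left is a nonzero universal multiple of $P_g1$.

Put
$$x=2e^{-s},\qquad z=-\frac1{\sinh^2s}=-\frac{x^2}{(1-x^2/4)^2},\qquad D=z\partial_z .$$
Then $\coth s=\sqrt{1-z}$ and $\partial_s=-2\sqrt{1-z}\,D$. We write
$$g_+=\mathrm ds^2+\sinh^2\!s\;\gamma,\qquad \vartheta=\log(\mathrm dv_\gamma/\mathrm dv_g).$$
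Here $\gamma=g+O(z)$ is a power series in $z$, considered modulo $z^{k+1}$. For $g=g_0$, we have $\gamma=g_0$. From
$$\Delta_{g_+}=-\partial_s^2-(n\coth s+\partial_s\vartheta)\partial_s-z\Delta_\gamma$$
we get $(\Delta_{g_+}-a(n-a))(|z|^{a/2}F)=-4|z|^{a/2}\mathcal LF$, where
\begin{gather*}
\mathcal L=\mathcal L_0+(1-z)(D\vartheta)\Bigl(D+\frac a2\Bigr)+\frac z4\Delta_\gamma,\\
\mathcal L_0=D(D-k)-z\Bigl(D+\frac a2\Bigr)\Bigl(D-\frac{n-1-a}{2}\Bigr).
\end{gather*}
Thus there is a polynomial $F=1+O(z)$, of degree at most $k-1$, with
\begin{equation}\label{obs}
\mathcal LF=C_k\,z^kP_g1\mod z^{k+1},
\end{equation}
where $C_k\neq0$ does not depend on $g$.

For $g=g_0$, this polynomial is $F_0=\sum_{j<k}\alpha_jz^j$, with $\alpha_0=1$ and
$$(j+1)(k-1-j)\,\alpha_{j+1}=\Bigl(j+\frac a2\Bigr)\Bigl(\frac{n-1-a}2-j\Bigr)\alpha_j\qquad(0\le j\le k-2).$$
We have $(n-1-a)/2>k-1$, so all the $\alpha_j$ are positive. Moreover $C_k\lambda$ is the value of the right side for $j=k-1$. Hence $C_k>0$.

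\begin{lemma}\label{TT}
There is $c>0$ such that $\Hs(\eta)\le-c\|\eta\|_{H^k}^2$ for every smooth trace-free and divergence-free $\eta$. The first variation of $P_g1$ in such a direction is zero.
\end{lemma}

\begin{proof}
On the sphere, $\nabla^*\nabla+2$ preserves this class of tensors. By density, we may suppose that $\eta=\sum_\nu\eta_\nu$ is a finite sum of eigentensors, with distinct eigenvalues $\nu\ge2$. Take $g_t=g_0e^{t\eta}$. Its volume form does not depend on $t$, so $\Hs(\eta)=\omega_n^{-2/N}q$, where $q$ is the coefficient of $t^2$ in $\int P_{g_t}1\di v$.

A prime stands for $\partial_s$. The shape operator of the level sets of $s$ is $S=\coth s\,\mathrm{Id}+\frac12\gamma^{-1}\gamma'$. Modulo $z^{k+1}$, the Einstein equation gives
\begin{equation}\label{ein}
S'+(\tr S)S=n\,\mathrm{Id}-z\,\gamma^{-1}\mathrm{Ric}(\gamma),\qquad \tr S'+\tr S^2=n .
\end{equation}

\emph{First order.} The variation of $g^{-1}\mathrm{Ric}(g)$ in the direction $\eta_\nu$ is $\frac\nu2\eta_\nu$. The first equation in \eqref{ein} determines the coefficients of $\gamma$ recursively. Linearizing it, we find $\gamma=g_0+t\sum_\nu\Phi_\nu(z)\eta_\nu+O(t^2)$, where
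$$\Phi_\nu''+n\coth s\;\Phi_\nu'=-\nu z\Phi_\nu,\qquad\Phi_\nu(0)=1.$$
With $\Psi_\nu=\sqrt{1-z}\,\partial_z\Phi_\nu$, that is $\Phi_\nu'=-2z\Psi_\nu$, this becomes
\begin{equation}\label{sys}
\partial_z\Phi_\nu=\frac{\Psi_\nu}{\sqrt{1-z}},\qquad\Bigl(\frac n2-1-D\Bigr)\Psi_\nu=\frac\nu4\,\frac{\Phi_\nu}{\sqrt{1-z}}\mod z^k.
\end{equation}
The series $(1-z)^{-1/2}$ has positive coefficients, and $n/2-1-j>0$ for $j\le k-1$. By induction on $j\le k-1$, the coefficients of $z^j$ in $\Psi_\nu$ and in $\partial_z\Phi_\nu$ are at least $c\nu^{j+1}$, with $c=c(n,k)>0$.

Since $\eta$ is trace-free, $\vartheta=t^2\vartheta_2+O(t^3)$. Also $\Delta_\gamma F_0=0$. So \eqref{obs} gives recursively
$$F=F_0+t^2F_2+O(t^3),\qquad P_{g_t}1=\lambda+O(t^2).$$
This proves the second assertion.

\emph{Second order.} The second equation in \eqref{ein} reads
$$\vartheta''+2\coth s\;\vartheta'=-\tfrac14\tr(\gamma^{-1}\gamma')^2 .$$
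Put $B=-\sqrt{1-z}\;\partial_z\int_{S_n}\vartheta_2\di v$. We take the coefficient of $t^2$ and integrate over $S_n$. The $\eta_\nu$ are orthogonal, so
$$\partial_zB=\frac14\sum_\nu\Psi_\nu\,\partial_z\Phi_\nu\,\|\eta_\nu\|_2^2\mod z^{k-1}.$$
To find $B(0)$, recall that $-g_{(1)}$ is the Schouten tensor. This gives $\partial_z\vartheta|_{z=0}=(R_g-n(n-1))/(4(n-1))$. The coefficient of $t^2$ in $\int R_{g_t}\di v$ is $-\frac14\sum\nu\|\eta_\nu\|_2^2$. Hence
$$B(0)=\frac1{16(n-1)}\sum_\nu\nu\|\eta_\nu\|_2^2 .$$
The coefficients $B_j$ of $B$ therefore satisfy
\begin{equation}\label{Bj}
B_j\ge c\sum_\nu\nu^{j+1}\|\eta_\nu\|_2^2\qquad(0\le j\le k-1).
\end{equation}

Next we integrate the coefficient of $t^2$ in \eqref{obs}. With $\bar F=\int F_2\di v$, which vanishes at $z=0$, we obtain
\begin{equation}\label{second}
\mathcal L_0\bar F-z\sqrt{1-z}\;B\,\Bigl(D+\frac a2\Bigr)F_0=C_k\,q\,z^k\mod z^{k+1}.
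\end{equation}
The terms of $\mathcal L_0$ containing $D$ are $(1-z)D^2-(k(1-z)+z/2)D$. Hence
$$\frac{F_0\mathcal L_0\bar F-\bar F\mathcal L_0F_0}{z^k\sqrt{1-z}}=D\Bigl[z^{-k}\sqrt{1-z}\,(F_0D\bar F-\bar FDF_0)\Bigr].$$
The right side has no constant term, and $\bar F\mathcal L_0F_0=O(z^{k+1})$. So $(1-z)^{-1/2}F_0\mathcal L_0\bar F$ has no term in $z^k$. Multiplying \eqref{second} by $(1-z)^{-1/2}F_0$, we conclude that
$$C_k\,q=-\Bigl(\text{coefficient of $z^{k-1}$ in }B\,F_0\,\bigl(D+\tfrac a2\bigr)F_0\Bigr).$$
Up to degree $k-1$, the three factors have nonnegative coefficients. Thus $C_kq\le-\frac a2B_{k-1}$, and \eqref{Bj} completes the proof.
\end{proof}

For example, if $k=2$, $\eta=\eta_\nu$ and $\|\eta\|_2=1$, the last formula gives
$$q=-a\Bigl(\frac{\nu^2}{2(n-2)^2}+\frac{(n^2-4)\nu}{16(n-1)}\Bigr).$$
This agrees with the classical expression
\begin{equation}\label{Q4}
Q_g=\frac{\Delta_gR_g}{2(n-1)}-\frac{2}{(n-2)^2}\Bigl|\mathrm{Ric}_g-\frac{R_g}ng\Bigr|^2+\frac{n^2-4}{8n(n-1)^2}R_g^2 .
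\end{equation}

Let $\dot R(\eta)$ and $\dot W(\eta)$ be the linearizations at $g_0$ of the scalar curvature and of the Weyl tensor of type $(1,3)$.

\begin{lemma}\label{hess}
Let $k\ge2$. There are $c,C>0$ such that every smooth symmetric $2$-tensor $\eta$ on $S_n$ satisfies
$$\Hs(\eta)\le C\|\dot R(\eta)\|_{H^{k-2}}^2-c\|\dot W(\eta)\|^2_{H^{k-2}} .$$
\end{lemma}

\begin{proof}
Write $\eta=\eta^\circ+\psi g_0+\mathrm{Lie}_Xg_0$, with $\eta^\circ$ trace-free and divergence-free. By the invariances of $J$, the Lie derivatives and $g_0$ lie in the kernel of $\Hs$. If $\psi_1$ is a first spherical harmonic, $\psi_1g_0$ is a Lie derivative.

The derivative of $J$ at $g$ in the direction $\psi g$ is $a\,\mathrm{vol}(g)^{-2/N}$ times the integral of $\psi$ against $P_g1$ minus its mean. By the second assertion of Lemma \ref{TT}, $\eta^\circ$ and $\psi g_0$ are therefore orthogonal for $\Hs$. If $\tilde\psi$ is $\psi$ without its harmonics of degrees $0$ and $1$, we get
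$$\Hs(\eta)=\Hs(\eta^\circ)+\Hs(\tilde\psi g_0)\le-c\|\eta^\circ\|^2_{H^k}+C\|\tilde\psi\|_{H^k}^2 .$$
The last bound comes from the second derivative of $I_{g_0}$ at $1$. Finally,
$$\dot R(\eta)=(n-1)(\Delta_{g_0}-n)\psi,\qquad\dot W(\eta)=\dot W(\eta^\circ).$$
So $\|\tilde\psi\|_{H^k}\le C\|\dot R(\eta)\|_{H^{k-2}}$ and $\|\dot W(\eta)\|_{H^{k-2}}\le C\|\eta^\circ\|_{H^k}$.
\end{proof}

\section{T.~Aubin's inequality at order $2k$}\label{sec3}

\begin{theorem}\label{local}
Suppose that $k\ge2$ and $d:=\omega+2\le a$. Put $\theta_\e=\e^{2d}$ if $d<a$, and $\theta_\e=\e^{2d}\log\e^{-1}$ if $d=a$. There are a $G_p$-invariant $f\in C^\infty(\mathbb R^n)$ and $c>0$ such that, for small $\e$, the function \eqref{test} satisfies
$$I_g(\varphi_\e)\le\Lambda-c\,\theta_\e .$$
\end{theorem}

Before the proof, we record an expansion which holds for all $k\ge1$ and all real $d\in(0,n]$. By naturality and homogeneity, $e^{\tr h/2}P_{e^h}u$ is a finite sum of terms
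$$b(h)\,\partial^{\beta_1}h\cdots\partial^{\beta_l}h\,\partial^\beta u,\qquad|\beta_1|+\dots+|\beta_l|+|\beta|=2k,$$
with $b$ smooth. Let $\varrho=\e+r$ with $0\le\e\le1$. Suppose that $|\partial^jh|\le C\varrho^{d-j}$ and $|\partial^ju|\le C\varrho^{-j}\mathcal U(r)$ for $j\le2k$. Then
\begin{equation}\label{exp}
e^{\tr h/2}P_{e^h}u=\Delta^ku+L_1(h)u+L_2(h,h)u+O(\varrho^{3d-2k}\mathcal U).
\end{equation}
Here $L_1$ is linear, $L_2$ is bilinear, and the term $L_i$ is $O(\varrho^{id-2k}\mathcal U)$.

These operators are $O(n)$-equivariant. If $u$ is radial, the mean of $L_1(h)u$ on the spheres centered at $0$ is therefore $L_1(h^\natural)u$, where $h^\natural$ is the average of the tensor $h$ under $O(n)$. This average is determined by the spherical means of $\tr h$ and of $\langle hx,x\rangle$. Under \eqref{gauge}, $h^\natural$ is smooth and $O(r^{2n})$. So, for radial $u$,
\begin{equation}\label{mean}
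\text{the spherical mean of }L_1(h)u\text{ is }O(\varrho^{2n-2k}\mathcal U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Write $h=H+O(r^{d+1})$, with $H$ a homogeneous polynomial of degree $d$. It is $G_p$-invariant, $Hx=0$ and $\tr H=0$. Let $W_H$ be the Euclidean linearized Weyl tensor of $H$. It is homogeneous of degree $\omega$ and $W_g=W_H+O(r^{\omega+1})$, so $W_H\not\equiv0$.

We identify $S_n$ minus its north pole with $(\mathbb R^n,\Omega^2\mathrm dy^2)$, where $\Omega=2/(1+|y|^2)$. Lemma \ref{corr} below provides a smooth $G_p$-invariant function $f$, with zero mean on every sphere centered at $0$, such that
\begin{equation}\label{f}
|\partial^jf|\le C_j(1+|y|)^{d-j},\qquad\dot R\bigl(\Omega^2(H+2f\,\mathrm{Id})\bigr)=0\ \text{ on }\mathbb R^n.
\end{equation}

\emph{Reduction to the sphere.} Put $h_\e=h+2\e^df(x/\e)\mathrm{Id}$. By conformal covariance,
$$I_g(\varphi_\e)=I_{e^{h_\e}}(\chi U_\e).$$
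We have $|\partial^jh_\e|\le C\varrho^{d-j}$ and $h_\e^\natural=h^\natural$. So \eqref{exp} and \eqref{mean} apply to $h_\e$ and $u=\chi U_\e$, with $\mathcal U=U_\e$. Recall that $\Delta^kU_\e=\lambda U_\e^{N-1}$, $\int_{\mathbb R^n}U_\e^N=\omega_n$ and $U_\e^N\le C\varrho^{-2k}U_\e^2$. Moreover,
$$\int_{B(2\delta)}\varrho^{l-2k}U_\e^2\di x=\begin{cases}O(\e^l)&\text{if }l<2a,\\O(\e^{2a}\log\e^{-1})&\text{if }l=2a,\\O(\e^{2a})&\text{if }l>2a.\end{cases}$$
This is $O(\theta_\e)$ for $l=2d$ and $o(\theta_\e)$ for $l\ge2d+1$. The region $r\ge\delta$ contributes $O(\e^{2a})=o(\theta_\e)$ to all the integrals below. Define
$$K_\e=\chi\cdot\bigl(H+2\e^df(x/\e)\mathrm{Id}\bigr).$$
On $B(\delta)$, we have $h_\e-K_\e=h-H=O(r^{d+1})$. The terms linear in $h_\e$ are negligible by \eqref{mean} and \eqref{gauge}. We obtain
\begin{align*}
\int\varphi_\e P_g\varphi_\e\di v_g&=\lambda\omega_n+\int_{\mathbb R^n}U_\e L_2(K_\e,K_\e)U_\e\di x+o(\theta_\e),\\
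\int\varphi_\e^N\di v_g&=\omega_n+\frac18\int_{\mathbb R^n}(\tr K_\e)^2U_\e^N\di x+o(\theta_\e).
\end{align*}
The two integrals on the right are $O(\theta_\e)$. They are exactly the coefficients of $t^2$ in $a\int Q\di v$ and in the volume for the metrics $U_\e^{2/a}e^{tK_\e}$. The coefficients of $t$ vanish because $K_\e^\natural=0$. In the variable $y=x/\e$, these metrics form a smooth path on $S_n$, issued from $g_0$, with velocity $\e^d\eta_\e$, where
$$\eta_\e=\Omega^2\,\chi(\e y)\,\bigl(H(y)+2f(y)\mathrm{Id}\bigr).$$
Therefore
\begin{equation}\label{red}
I_g(\varphi_\e)=\Lambda+\e^{2d}\Hs(\eta_\e)+o(\theta_\e).
\end{equation}

\emph{The sign.} Let $T=\delta/\e$. By \eqref{f}, $\dot R(\eta_\e)$ is supported in $T\le|y|\le2T$. This set has spherical volume $O(T^{-n})$, and $|\nabla^j\eta_\e|_{g_0}\le CT^{d+j}$ on it. Hence
$$\|\dot R(\eta_\e)\|_{H^{k-2}}^2\le CT^{2(d+k)-n}=CT^{2(d-a)}.$$
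On $|y|<T$, we have $\dot W(\eta_\e)=W_H$ by conformal invariance, so its spherical norm is $\Omega^{-2}|W_H|$. For $|y|\ge1$, the distance to the north pole is comparable to $|y|^{-1}$. As $2(k-2)<n$, Hardy's inequality at this pole gives
$$\|\dot W(\eta_\e)\|^2_{H^{k-2}}\ge c\int_{1<|y|<T}|y|^{2(k-2)}\Omega^{n-4}|W_H|^2\di y\ge c\int_1^Tt^{2(d-a)-1}\di t .$$
By Lemma \ref{hess}, for small $\e$ we get $\Hs(\eta_\e)\le-c$ if $d<a$, and $\Hs(\eta_\e)\le-c\log\e^{-1}$ if $d=a$. The theorem follows from \eqref{red}.
\end{proof}

\begin{lemma}\label{corr}
There is a smooth $G_p$-invariant function $f$, with zero spherical means, which satisfies \eqref{f}.
\end{lemma}

\begin{proof}
We follow the construction of \cite{KMS}, with $r=|y|$. The polynomial $\bar R=\partial_i\partial_jH_{ij}$ is homogeneous of degree $d-2$. We have $H_{ij}y_j=0$ and $y_i\partial_jH_{ij}=-\tr H=0$. By the divergence theorem, $\bar R$ is orthogonal to the affine functions on the unit ball. So $(1+r^2)^2\bar R$ belongs to the space $E$ spanned by the polynomials $r^{2i}Y_j$, where $Y_j$ is harmonic and homogeneous of degree $j\ge2$, and $2i+j\le d+2$.

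The metric $e^{tH}$ has scalar curvature $t\bar R+O(t^2)$, and its Laplacian is the Euclidean one on radial functions. Hence
$$\dot R\bigl(\Omega^2(H+2f\,\mathrm{Id})\bigr)=\Omega^{-2}\bar R+2(n-1)(\Delta_{g_0}-n)f .$$
For $f=\Pi/(1+r^2)$, this vanishes if and only if
$$\mathcal T\Pi:=(1+r^2)\sum_i\partial_i^2\Pi-2n\,y\cdot\nabla\Pi+2n\Pi=\frac{(1+r^2)^2\bar R}{2(n-1)} .$$
We compute
$$\mathcal T(r^{2i}Y_j)=(2i-n)(2i+2j-2)\,r^{2i}Y_j+2i(2i+2j+n-2)\,r^{2i-2}Y_j .$$
In $E$, we have $j\ge2$ and $2i\le d<n$. So $\mathcal T$ is triangular on $E$ with nonzero diagonal, and there is a unique solution $\Pi\in E$. It is $G_p$-invariant, because $\bar R$ is invariant and $\mathcal T$ commutes with $O(n)$. The bounds and the vanishing of the means follow from $\Pi\in E$.
\end{proof}

\section{Proof of the main theorem}

It remains to study a minimal orbit $\{p_1=p,\dots,p_m\}$ with $\omega+2>a$. Since $2a$ is an integer, \eqref{exp} applies to $h$ with $d=a+\frac12$. We carry the coordinates to each $p_i$ by an element of $G$. An integral with respect to $\mathrm dx$ means the sum of the integrals over the $m$ balls.

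For $\e\ge0$, let $v_\e$ be equal to $\chi\,(\e^2+r^2)^{-a}$ in each ball and to $0$ elsewhere. Define $\kappa>0$ by $\Delta^kr^{-2a}=\kappa\delta_0$. For $\e>0$,
$$\Delta^k(\e^2+r^2)^{-a}=\lambda(2\e)^{-a}U_\e^{N-1}=:\kappa\rho_\e ,$$
and $\rho_\e$ is a radial approximation of $\delta_0$. Define $e_\e$ by
$$P_gv_\e\di v_g=(\kappa\chi\rho_\e+e_\e)\di x .$$
By \eqref{exp} and \eqref{mean}, $e_\e=O(r^{a+1/2-n})$ and its spherical mean is $O(r^{2a+1-n})$, uniformly in $\e$. Away from the orbit, $e_\e$ converges to a function $e_0$. Let $N'=2n/(n+2k)=n/(n-a)$. By dominated convergence,
\begin{equation}\label{lim}
e_\e\to e_0\ \text{ in }L^{N'},\qquad\lim_{\e\to0}\int v_\e e_\e\di x=\lim_{\e\to0}\int v_\e e_0\di x=:\Ms_0\in\mathbb R .
\end{equation}
For the last two limits, we used that $v_\e\le r^{-2a}$ is radial, so that only the spherical means matter. In particular, $P_gv_0\di v_g=\kappa\sum_i\delta_{p_i}+e_0\di x$. The functional
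$$\Ms(w)=\Ms_0+2\int we_0\di x+\int_MwP_gw\di v_g$$
is continuous on $H^k(M)$.

\begin{lemma}\label{glue}
\begin{enumerate}
\item If $w\in C^\infty(M)$ and $\Ms(w)<0$, then $I_g(v_\e+w)<m^{2k/n}\Lambda$ for small $\e>0$.
\item Let $w\in H^k(M)$ and $0\le\Theta\in L^{N'}(M)$ satisfy $P_g(v_0+w)=\kappa\sum_i\delta_{p_i}-\Theta$. Then $\ell(w)=\lim_{\e\to0}\int\chi\rho_\e w\di x$ exists in $[-\infty,+\infty)$, and it is finite if $\Theta=0$. When it is finite,
$$\Ms(w)=-\kappa\,\ell(w)-\int_M(v_0+w)\Theta\di v_g .$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $\tau=(2\e)^a$, $u=\tau(v_\e+w)$ and $\bar w=\sum_iw(p_i)$. Note that $\tau v_\e=\chi U_\e$ in each ball and that $\e^n=o(\tau^2)$. By \eqref{lim},
$$\int_MuP_gu\di v_g=m\lambda\omega_n+\tau^2\bigl(\Ms(w)+2\kappa\bar w\bigr)+o(\tau^2).$$
By the convexity of $|\cdot|^N$ and \eqref{gauge},
$$\|u\|_N^N\ge\int\bigl((\chi U_\e)^N+N\tau(\chi U_\e)^{N-1}w\bigr)\di v_g=m\omega_n+\tau^2\frac{N\kappa}\lambda\bar w+o(\tau^2).$$
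The terms in $\bar w$ cancel in the quotient, and
$$I_g(u)\le m^{2k/n}\Lambda+(m\omega_n)^{-2/N}\tau^2\Ms(w)+o(\tau^2).$$

2. We have $P_gw\di v_g=-e_0\di x-\Theta\di v_g$. Pairing with $v_\e$, we find
$$\kappa\int\chi\rho_\e w\di x=-\int v_\e e_0\di x-\int we_\e\di x-\int v_\e\Theta\di v_g .$$
By \eqref{lim} and monotone convergence, $\kappa\ell(w)=-\Ms_0-\int we_0\di x-\int v_0\Theta\di v_g$. Pairing with $w$ instead gives $\Ms(w)=\Ms_0+\int we_0\di x-\int w\Theta\di v_g$. We add these two identities.
\end{proof}

The lemma does not use the group, so it also applies to the single point $p$. Suppose that $P_g$ is positive definite, with Green function $\mathcal G$. Then $w_p=\kappa\,\mathcal G(p,\cdot)-\chi r^{-2a}$ belongs to $H^k(M)$, since $P_gw_p\in L^{N'}$. We define the \emph{mass} of $g$ at $p$ by
\begin{equation}\label{mass}
A(p)=\lim_{\e\to0}\int_{B(2\delta)}\chi\rho_\e w_p\di x .
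\end{equation}
When $w_p$ is continuous at $p$, for instance when $g$ is flat near $p$, this is the usual constant term of $\kappa\,\mathcal G(p,\cdot)$.

For $k=2$, we replace $\mathcal G$ by a power of the Green function of $L_g$. This device is due to F.~Hang and P.~Yang \cite{HY1}.

\begin{lemma}\label{pan}
Suppose that $k=2$, $\omega+2>a$ and the Yamabe constant is positive. Outside the exceptional case, there is a smooth positive $G$-invariant function $u$ with $I_g(u)<m^{4/n}\Lambda$.
\end{lemma}

\begin{proof}
Let $\Gamma_i>0$ be the Green function of $L_g$ with pole $p_i$, normalized by $\Gamma_i\sim r^{2-n}$. Put $\sigma=a+\frac14$. Then $\sigma<d$ and $2\sigma=n-4+\frac12$.

We first estimate $Z=\Gamma_i-\chi r^{2-n}$ near $p_i$. By \eqref{exp} for the operator $L_g$, we have $L_gZ=O(r^{d-n})$, with the corresponding bounds on derivatives. The Green function of $L_g$ is $O(\mathrm{dist}^{2-n})$ and $0<\sigma<n-2$. So Green's formula and rescaled Schauder estimates give
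$$\partial^jZ=O(r^{\sigma+2-n-j})\qquad(j\ge0).$$
On the punctured ball $B(\delta)$,
$$\Delta Z=-(e^{\tr h/2}L_g-\Delta)\,r^{2-n}-(e^{\tr h/2}L_g-\Delta)Z .$$
The first term on the right has spherical mean $O(r^{2d-n})$, by \eqref{exp} and \eqref{mean}. The second is $O(r^{d+\sigma-n})$. So the spherical mean $\bar Z$ satisfies $\partial_r(r^{n-1}\partial_r\bar Z)=O(r^{2\sigma-1})$. Also $r^{n-1}\partial_r\bar Z\to0$ as $r\to0$. Integrating twice, we get $\bar Z=O(r^{2\sigma+2-n})$.

Now let $X_i=\Gamma_i^{(n-4)/(n-2)}$. Near $p_i$,
$$X_i-r^{4-n}=\frac{n-4}{n-2}\,r^2Z+O(r^{2\sigma+4-n}).$$
Hence the spherical mean of $X_i-r^{4-n}$ is $O(r^{1/2})$. The $G$-invariant function $w=\sum_iX_i-v_0$ therefore satisfies
\begin{equation}\label{w}
\partial^jw=O(r^{\sigma+4-n-j}),\qquad\ell(w)=\sum_{i\neq j}X_j(p_i).
\end{equation}
As $\sigma>a$, these bounds show that $w\in H^2(M)$ and that the distribution $P_gw$ belongs to $L^{N'}$.

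The metric $g_i=\Gamma_i^{4/(n-2)}g=X_i^{2/a}g$ is scalar-flat on $M\setminus\{p_i\}$. By \eqref{Q4} and conformal covariance, the second part of Lemma \ref{glue} applies with
$$\Theta=\frac{n-4}{(n-2)^2}\sum_iX_i^{N-1}|\mathrm{Ric}(g_i)|^2_{g_i}\ge0 .$$
Since $v_0+w>0$, we get $\Ms(w)<0$, unless $m=1$ and $g_1$ is Ricci-flat. In that case, $g_1$ is complete, and it tends to the Euclidean metric at infinity in the coordinates $x/r^2$. By the rigidity in Bishop's volume comparison, $(M\setminus\{p\},g_1)$ is Euclidean space. Then $(M,g)$ is conformal to the sphere and $G$ fixes $p$, which is the exceptional case.

Finally, for small $t>0$, let $w_t$ be equal to $(1-\chi(x/t))w$ in each ball and to $w$ elsewhere. It is smooth and $G$-invariant. By \eqref{w}, $\|w_t-w\|_{H^2}=O(t^{\sigma-a})$, so we can fix $t$ with $\Ms(w_t)<0$. The function $v_0+w_t$ is positive: it is a convex combination of $v_0$ and $\sum_iX_i$ near the orbit, and it equals $\sum_iX_i$ elsewhere. Since $w_t$ vanishes near the orbit and $v_\e\to v_0$ uniformly away from it, $u=v_\e+w_t$ is positive for small $\e$. The first part of Lemma \ref{glue} concludes the proof.
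\end{proof}

The last lemma is the equivariant form of the usual existence criterion. Let $\mu_G$ be the infimum of $I_g$ over the nonzero $G$-invariant functions of $H^k(M)$. Clearly $\mu_G\le\inf_{[g]^G}J$.

\begin{lemma}\label{exist}
Suppose that $P_g$ is positive definite with positive Green function, and that $\mu_G<m^{2k/n}\Lambda$, where $m=+\infty$ is allowed. Then $\mu_G$ is attained by a smooth positive function. In particular, $\mu_G=\min_{[g]^G}J$.
\end{lemma}

\begin{proof}
We have $\mu_G>0$. Let $(u_j)$ be a minimizing sequence with $\|u_j\|_N=1$ and $u_j\rightharpoonup u$ in $H^k$. We use the concentration-compactness lemma of P.-L.~Lions \cite{Lio} (see \cite{Maz} for manifolds). Along a subsequence, $|u_j-u|^N\mathrm dv_g$ converges to an atomic measure $\sum_xb_x\delta_x$, and
$$\lim_j\int_M(u_j-u)P_g(u_j-u)\di v_g\ge\Lambda\sum_xb_x^{2/N}.$$
Let $b=\sum_xb_x$. The measure is $G$-invariant, so $b_x\le b/m$ for every $x$. If $m=+\infty$, then $b=0$. Otherwise $\sum_xb_x^{2/N}\ge m^{2k/n}b^{2/N}$. By the Brezis--Lieb lemma, $\|u\|_N^N=1-b$, and hence
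$$\mu_G\ge\mu_G(1-b)^{2/N}+m^{2k/n}\Lambda\,b^{2/N}.$$
This forces $b=0$. So $u$ is a minimizer. Averaging test functions over the closure of $G$, we get $P_gu=\mu_G|u|^{N-2}u$.

Let $\tilde u=\mu_GP_g^{-1}(|u|^{N-1})$. It is $G$-invariant and positive, and $\tilde u\ge|u|$. By H\"older's inequality,
$$\mu_G\le I_g(\tilde u)\le\mu_G/\|\tilde u\|_N\le\mu_G .$$
Thus $\tilde u=|u|$ is a positive minimizer. Weak solutions in $H^k$ of this equation are of class $C^{2k}$ (see \cite{Maz}). Being positive, $\tilde u$ is smooth.
\end{proof}

\begin{proof}[\textbf{Proof of the main theorem}]
The last assertion is contained in Lemma \ref{exist}. For the three items, we may suppose $m<+\infty$, by Remarks \ref{rem}.

1. The assumption means $\omega+2\le a$. The function $\varphi_\e$ of Theorem \ref{local} is $G_p$-invariant. So it extends to a smooth $G$-invariant function $\phi_\e\ge0$, supported in $m$ disjoint balls. For small $\e$,
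$$I_g(\phi_\e)=m^{1-2/N}I_g(\varphi_\e)<m^{2k/n}\Lambda .$$
After adding a small positive constant to $\phi_\e$, we obtain \eqref{HV}.

2. If the Yamabe constant is zero, the scalar-flat conformal metric of volume $1$ is unique, hence $G$-invariant. By \eqref{Q4}, $J$ is nonpositive at this metric. If the Yamabe constant is positive, take a point $p$ of a minimal orbit. We apply item 1 when $\omega+2\le a$, and Lemma \ref{pan} when $\omega+2>a$.

3. The function $w=\kappa\sum_i\mathcal G(p_i,\cdot)-v_0$ is $G$-invariant and belongs to $H^k(M)$. By the second part of Lemma \ref{glue},
$$\Ms(w)=-\kappa\,m\Bigl(A(p)+\kappa\sum_{i\ge2}\mathcal G(p_i,p)\Bigr)<0 .$$
We approximate $w$ in $H^k$ by smooth $G$-invariant functions. The first part of Lemma \ref{glue} gives $\mu_G<m^{2k/n}\Lambda$, and Lemma \ref{exist} gives \eqref{HV}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
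Under our assumptions, $[g]$ contains a metric with $R>0$ and $Q>0$. This is due to M.~Gursky, F.~Hang and Y.-J.~Lin \cite{GHL} for $n\ge6$, and to M.~Li \cite{Li} for $n\ge5$. By the maximum principle of M.~Gursky and A.~Malchiodi \cite{GM}, the Green function of $P_g$ is then positive, and every conformal metric with $Q>0$ has $R>0$.

Outside the exceptional case, the main theorem provides a minimizer. In the exceptional case, the closure of $G$ is a compact group of conformal transformations of the sphere. It preserves a round metric, which is a minimizer.

If $(M,g)$ is not conformal to the sphere, $C(M,g)$ is compact by the theorem of J.~Lelong-Ferrand \cite{Lel}. So it acts by isometries for some conformal metric. We apply the first assertion to this metric, with $G=C(M,g)$. The minimizer $\tilde g$ has constant positive $Q$-curvature, hence positive scalar curvature, and $C(M,g)\subset I(M,\tilde g)\subset C(M,g)$.
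\end{proof}

\end{document}
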